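\documentclass[aps,pra,amsmath,amssymb,notitlepage]{revtex4-1}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nh}{\hat{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Analytic solutions for light scattered from $N$ dipole-coupled atoms:
solvable configurations and the validity of decorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic steady state known for two driven dipole-coupled atoms is traced
to a hidden time-reversal symmetry. A necessary and sufficient condition for
this symmetry is obtained for any number of driven two-state atoms, with
arbitrary detunings, decay rates, Rabi frequencies and complex couplings,
provided every collective mode decays. The condition is that the ratio of the
singly scattered field to the laser field be the same for every pair in a
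connected group. All equal-time correlations are then explicit. The solvable
set includes collectively decaying systems with no permutation symmetry, and
free-space arrangements of three and four atoms. For equally coupled atoms we
also bound the error of the decorrelation approximation. Whenever it has a
single uniform solution, its relative error in the scattered intensity is
$O(\nu^{-1/4})$, where $\nu$ is the number of excited atoms it predicts. The
bound is independent of coupling, detuning, drive and direction, and its
exponent is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Atoms that radiate into a common field do not scatter light independently.
The equations describing this were given by Lehmberg \cite{Lehmberg}, and
their consequences, such as the suppression of scattering in dense samples
\cite{Pellegrino}, can be observed with cold atoms. Beyond the weak-field
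limit there are $4^N-1$ equations for $N$ two-state atoms. Large systems are
therefore usually treated by factorising correlations between atoms
\cite{Kramer}, and exact solutions are needed to tell when this is safe.

For two atoms, Fersterer and Ballagh \cite{FB} found the steady state at all
detunings, intensities and separations, provided the atoms are identical and
driven in phase. They used it to map the region where the decorrelation
approximation fails. They treated out-of-phase driving numerically, and
considered a useful analytic solution for more atoms to be unlikely.

Exact many-atom results have come from a separate line of work. The steady
state for purely collective decay has long been known \cite{Drummond,Puri}. The
coherent quantum absorber method \cite{Stannigel}, understood as a hidden
time-reversal symmetry \cite{RLC} or quantum detailed balance \cite{Fagnola},
has since solved other models, e.g.\ \cite{RC,Yao}. The closest earlier work
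is that of Roberts and Clerk \cite{RC}. They solved the infinite-range Ising
model with uniform detuning and individual decay, when either the drive is
uniform or there is no collective decay, and they raised the question of
less trivial interaction graphs. These works give sufficient conditions for
particular models, and do not say which systems of dipole-coupled atoms have
the symmetry. As for decorrelation, it is known to become exact as
$N\to\infty$ at fixed time, when the pair coupling scales as $1/N$
\cite{Fiorelli,Carollo}. The large-$N$ steady state of Ref.~\cite{RC} uses
the same scaling. Neither gives an error bound that is uniform in the
coupling.

In this paper we obtain two main results. The first is a complete
classification: one condition on the couplings, Eq.~(\ref{eq:cond}), is
necessary and sufficient for a hidden time-reversal symmetry. The steady state
then has the functional form found in Ref.~\cite{RC}, whose ansatz we use, but
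collective decay and exchange can now be combined with unequal drives, decay
rates and couplings. A generic free-space geometry violates the condition, and
we do not solve that case. The second result is a bound on the decorrelation
error for equally coupled atoms, Eq.~(\ref{eq:main}), which holds uniformly
over parameter space and has the best possible exponent.

Section \ref{sec:form} sets out the model and the analytic solution. Section
\ref{sec:equal} applies it to equally coupled atoms, and Section
\ref{sec:dec} treats the decorrelation approximation. Section \ref{sec:other}
shows that the condition is necessary and discusses the other solvable
configurations. Three technical steps are given in appendices.

\section{Formalism\label{sec:form}}

\subsection{Overview}

Atom $i$ has lowering operator $\sigma_i$, and we write
$\nh_i=\sigma_i^\dagger\sigma_i$ and $\sigma_i^z=2\nh_i-1$. Its Rabi frequency
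$\Omega_i$ includes the laser phase. Its detuning and decay rate are combined
as $\delta_i=\Delta_i+i\gamma_i/2$. The master equation is
\begin{align}
\dot\rho=\cL\rho&=i(K\rho-\rho K^\dagger)
 +\sum_{ij}\Gamma_{ij}\,\sigma_j\rho\,\sigma_i^\dagger,\label{eq:ME}\\
K&=\sum_i\Big[\delta_i\nh_i+\tfrac12\big(\Omega_i\sigma_i^\dagger
 +\Omega_i^*\sigma_i\big)\Big]
 +\sum_{i\ne j}G_{ij}\,\sigma_i^\dagger\sigma_j,
\end{align}
where $\Gamma_{ii}=\gamma_i$ and $\Gamma_{ij}=-i(G_{ij}-G_{ji}^*)$. We do not
require $G_{ij}=G_{ji}$. For identical atoms in the $x$--$y$ plane in free
space, polarised along $z$,
\begin{equation}
G_{ij}=\frac{3\gamma}{4}e^{i\xi}\Big(\frac1\xi+\frac{i}{\xi^2}
 -\frac1{\xi^3}\Big),\qquad \xi=k_L|\mathbf r_i-\mathbf r_j|,
\label{eq:Gfree}
\end{equation}
and $N=2$ gives the equations of Ref.~\cite{FB}.

We assume throughout that every $\Omega_i\neq0$ and that the matrix $\Gamma$
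is positive definite. The latter holds for Eq.~(\ref{eq:Gfree}) at any distinct
positions, since $\Gamma$ is then the Gram matrix of the linearly independent
far-field amplitudes of the atoms. The jump operators $L_a$ obtained by
diagonalising $\Gamma$ span the same space as the $\sigma_i$.

The steady state is unique. If $\cL\rho=0$ and $\rho|v\rangle=0$, then
$\sum_a\langle v|L_a\rho L_a^\dagger|v\rangle=0$. The support of a steady state
is therefore invariant under every $\sigma_i$, and so contains the ground
state. If there were two steady states, the positive and negative parts of
their difference would be stationary, because the evolution contracts the
trace norm. These parts have orthogonal supports, which is a contradiction.

Following Refs.~\cite{RLC,RC}, the system has a \emph{hidden time-reversal
symmetry} if its steady state is $\Psi\Psi^\dagger$ for an invertible
antilinear $\Psi$ such that
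\begin{equation}
\Psi K^\dagger\Psi^{-1}=K+\text{(real constant)},\qquad
\Psi L_a^\dagger\Psi^{-1}=\sum_{a'}\mathcal U_{aa'}L_{a'},\label{eq:hTRS}
\end{equation}
with $\mathcal U$ unitary and $\mathcal U^2=1$.

\subsection{Analytic solution\label{sec:sol}}

In linear response an isolated atom $j$ has dipole $-\Omega_j/2\delta_j$. It
scatters onto atom $i$ a field equal to $-b_{ij}$ times the laser field there,
where
\begin{equation}
b_{ij}=\frac{G_{ij}\,\Omega_j}{\delta_j\,\Omega_i}.
\end{equation}
Call two atoms coupled if $G_{ij}$ or $G_{ji}$ is nonzero, and divide the
atoms into connected groups. Our first result is as follows.

\emph{Equation (\ref{eq:ME}) has a hidden time-reversal symmetry if and only
if, for each connected group, there is a complex number $b$ such that}
\begin{equation}
b_{ij}=b\quad\text{for all } i\ne j\text{ in the group}.\label{eq:cond}
\end{equation}
\emph{The steady state is then a product over groups, and for one group it is}
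\begin{equation}
\rho=\frac{FF^\dagger}{Z},\qquad F=\sum_B h_{|B|}\,z_B\,\sigma_B,\qquad
z_j=-\frac{2\delta_j}{\Omega_j},\qquad h_k=\prod_{l=0}^{k-1}(1+lb).
\label{eq:sol}
\end{equation}
Here $B$ runs over subsets of the atoms, a subscript $B$ denotes the product
over $j\in B$, empty products equal 1, and $Z=\Tr FF^\dagger$. Although the
condition involves only linear response, the solution holds at every
intensity. We prove sufficiency now and necessity in Section \ref{sec:nec}.

Let $F=\sum_B\phi(B)\sigma_B$ be any polynomial in the lowering operators with
$\phi(\emptyset)=1$. It is invertible, because $F-1$ is nilpotent. Write
$F=F_i+\sigma_iF_i'$, where $F_i$ and $F_i'$ do not involve atom $i$, and put
$E_i=\Omega_i/2+\sum_{j\ne i}G_{ij}\sigma_j$. The operator $2E_i$ is the
effective driving field of Ref.~\cite{FB}. From
$[\sigma_i^\dagger,F]=\sigma_i^zF_i'$ and
$\sigma_i\sigma_i^z=-\sigma_i^z\sigma_i=\sigma_i$ we obtain
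\[
[K,F]=\sum_i\big(\sigma_i^zE_i-\delta_i\sigma_i\big)F_i',\qquad
F\sigma_i^z=\sigma_i^zF_i+\sigma_iF_i'.
\]
Together these give the identity
\begin{equation}
KF-F\Big(K-\sum_i\delta_i\sigma_i^z\Big)=\sum_i\sigma_i^zR_i,\qquad
R_i=E_iF_i'+\delta_iF_i.\label{eq:id}
\end{equation}
Suppose that every $R_i$ vanishes. Since $F$ commutes with each $\sigma_j$,
\[
F^{-1}\cL(FF^\dagger)(F^\dagger)^{-1}
=i(K-K^\dagger)+\sum_i\gamma_i\sigma_i^z
 +\sum_{ij}\Gamma_{ij}\sigma_j\sigma_i^\dagger
=\sum_i\gamma_i\sigma_i^z+\sum_{ij}\Gamma_{ij}[\sigma_j,\sigma_i^\dagger]=0 .
\]
Thus $FF^\dagger/Z$ is the steady state. Let $\Theta$ be complex conjugation
followed by interchange of the two levels of every atom. Then
$\Theta L_a^\dagger\Theta^{-1}=L_a$ and
$\Theta K^\dagger\Theta^{-1}=K-\sum_i\delta_i\sigma_i^z$, so
$\Psi=F\Theta/\sqrt Z$ satisfies Eq.~(\ref{eq:hTRS}).

With $\phi(B)=z_B\psi(B)$, the equations $R_i=0$ read
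\begin{equation}
\psi(B)=\psi(B\setminus i)+\sum_{j\in B\setminus i}b_{ij}\,\psi(B\setminus j)
\qquad\text{for every }B\text{ and every }i\in B.\label{eq:rec}
\end{equation}
If $b_{ij}=b$, they are solved by $\psi(B)=h_{|B|}$, which proves
Eq.~(\ref{eq:sol}).

\subsection{Observables}

Let $X,T,Y$ be disjoint sets of atoms, and let $M$ atoms lie outside all three.
Write $Z\langle\sigma_X^\dagger\nh_T\sigma_Y\rangle
=\Tr[(\sigma_{T\cup Y}F)(\sigma_{T\cup X}F)^\dagger]$. The trace of
$\sigma_B\sigma_{B'}^\dagger$ is $2^{N-|B|}$ if $B=B'$ and zero otherwise, so
\begin{equation}
\langle\sigma_X^\dagger\nh_T\sigma_Y\rangle
=\frac{z_Xz_Y^*}{Z}\sum_{k=0}^{M}2^{M-k}\,h_{k+|X|}\,h^*_{k+|Y|}\,e_k .
\label{eq:corr}
\end{equation}
Here $e_k$ is the coefficient of $t^k$ in $\prod_j(1+t|z_j|^2)$, taken over
the $M$ remaining atoms. Taking $X,T,Y$ empty gives $Z$. Each equal-time
correlation can thus be evaluated in $O(N^2)$ operations, even when all the
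atoms differ.

In the dimensionless units of Ref.~\cite{FB}, and omitting the single-dipole
angular factor, the far-field intensity is
\begin{equation}
\cI=\sum_{ij}e^{i(\theta_i-\theta_j)}\langle\sigma_i^\dagger\sigma_j\rangle,
\qquad\theta_j=k_L\hat{\mathbf r}\cdot\mathbf r_j .
\end{equation}

\section{Results: Equal Coupling\label{sec:equal}}

We first take $\delta_i=\delta$, $\Omega_i=\Omega>0$ and $G_{ij}=G$, so that
$b=G/\delta$. This describes a pair or an equilateral triangle in free space.
It also describes any number of atoms at equivalent positions in a fast cavity
\cite{LS}, and equal couplings arise for indistinguishable atoms
\cite{Damanet}. For $\im G\ge0$ this particular state can also be deduced from
Ref.~\cite{RC}: uniform exchange differs from an Ising coupling by the square
of the total spin, which commutes with a permutation-symmetric state. Here we
put it in the form needed for light scattering.

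Define $m=N-1$ and
\begin{equation}
A_N=\sum_{k=0}^N\binom Nk(2\Omega^2)^{N-k}\prod_{l=0}^{k-1}u_l,\qquad
u_l=4|\delta+lG|^2,\qquad n_N=\Omega^2\frac{A_{N-1}}{A_N}.\label{eq:AN}
\end{equation}
Positivity of $\Gamma$ gives $\im(\delta+lG)>0$ for real $0\le l\le m$. Let
$p_k$ be the $k$th term of this sum divided by $A_N$, let $\E$ denote the mean
over $p_k$, and put $j=N-k$. Equation (\ref{eq:corr}) becomes
\begin{align}
\langle\nh_1\rangle&=\frac{\E\,j}{2N}=n_N,&
\langle\nh_1\nh_2\rangle&=\frac{\E\,j(j-1)}{4Nm}=n_Nn_{N-1},\label{eq:pop}\\
\langle\sigma_1^\dagger\sigma_2\rangle&=\frac{\E\,jk}{2Nm}
 =\langle\nh_1\rangle-2\langle\nh_1\nh_2\rangle,&
\langle\sigma_1\rangle&=-\frac{2n_N}{\Omega}
 \big[\delta+mG(1-2n_{N-1})\big]^*.\label{eq:dip}
\end{align}
With the structure factor $S=|\sum_ie^{i\theta_i}|^2$, the intensity is
\begin{equation}
\cI=2N\langle\nh_1\nh_2\rangle+S\langle\sigma_1^\dagger\sigma_2\rangle .
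\label{eq:I}
\end{equation}
In a direction where all atoms radiate in phase, $S=N^2$ and
$\cI=\cI_{\rm fwd}=\frac12\E\,j(k+1)$.

For two atoms $A_2=4\Omega^4+4\Omega^2u_0+u_0u_1$ is the denominator $A$ of
Ref.~\cite{FB}, and we recover that solution. For the triangle,
\begin{equation}
A_3=8\Omega^6+12\Omega^4u_0+6\Omega^2u_0u_1+u_0u_1u_2 .
\end{equation}
The degree of coherence between two atoms is
$g^{(1)}=\langle\sigma_1^\dagger\sigma_2\rangle/\langle\nh_1\rangle=1-2n_{N-1}$,
which is fixed by the system with one atom removed. This explains why
$g^{(1)}$ was found in Ref.~\cite{FB} to be independent of the coupling.

\subsection{Suppression of scattering}

Let $|G|\to\infty$ at fixed $N$, $\delta$ and $\Omega$. For $N\ge2$ the last
term of $A_N$ dominates, whereas $A_1=2\Omega^2+u_0$. Hence
\begin{equation}
n_2\simeq\frac{\Omega^2}{4|G|^2}\Big(1+\frac{2\Omega^2}{u_0}\Big),\qquad
n_N\simeq\frac{\Omega^2}{4m^2|G|^2}\quad(N\ge3).
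\end{equation}
Scattering is suppressed for every $N\geq2$, but a nonlinear correction
survives in this limit only for a pair.

\subsection{Onset of saturation}

Now fix $\delta$ and $G\ne0$, with $0\le\im G<\gamma/2$, and let $N\to\infty$
with $\Omega=yN|G|$. The product $\prod_{l<k}|l+\delta/G|$ equals $k!$ to
within powers of $N$. Stirling's formula therefore gives
\[
\ln\frac{p_k}{p_0}=N\Phi(k/N)+O(\ln N),\qquad
\Phi(x)=\int_0^x\ln\frac{2v(1-v)}{y^2}\,dv ,
\]
which is a limiting form of the potential of Ref.~\cite{RC}. The local maxima
are at $x=0$ and, for $y^2<1/2$, at $x_y=\frac12(1+\sqrt{1-2y^2})$, where
$\Phi(x_y)=-2x_y-\ln(1-x_y)$. The limiting population thus jumps from
$(1-x_y)/2$ to $1/2$ at
\begin{equation}
y_c=\sqrt{2x_c(1-x_c)}\approx0.569,\qquad
\ln(1-x_c)=-2x_c,\quad x_c\approx0.797 .
\end{equation}
Leppenen and Shahmoon \cite{LS} estimated this threshold as $0.61$ from
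finite-$N$ calculations with imaginary $G$.

\section{Decorrelation Approximation\label{sec:dec}}

\subsection{The decorrelated equations}

We keep equal couplings, factorise products of operators of different atoms
as in Ref.~\cite{FB}, and seek uniform steady solutions with population $n$
and dipole $d$. With $x=1-2n$ the equations reduce to
$(\delta+mGx)d=-\Omega x/2$ and $|d|^2=nx$. Eliminating $d$ gives the state
equation of optical bistability \cite{Bonifacio},
\begin{equation}
P(x)\equiv x-(1-x)a(x)=0,\qquad a(x)=\frac{2|\delta+mGx|^2}{\Omega^2}.
\label{eq:P}
\end{equation}
The predicted intensity is $\cI_D=2Nn^2+Snx$.

The polynomial $P$ has degree at most three, with $P(0)<0$ and $P(1)=1$. It
has one or three roots in $(0,1)$, counted with multiplicity. Let $x_-$ and
$x_+$ be the smallest and largest, let $n_\pm=(1-x_\pm)/2$, and define
\begin{equation}
\nu=Nn_+ .
\end{equation}
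This is the number of excited atoms in the least excited solution.

\subsection{Validity regime}

Below, $O(\nu^{-1/4})$ denotes a quantity of modulus at most $C\nu^{-1/4}$
whenever $\nu\ge\nu_0$. The symbols $C$, $c$ and $\nu_0$ denote positive
\emph{absolute} constants, which may change from line to line and which we do
not optimise. Our second result is as follows.

\emph{For all $N\ge2$, $\delta$, $\Omega$ and $G$ there is a weight
$w\in[0,1]$ such that}
\begin{equation}
\frac{\langle\nh_1\rangle}{wn_-+(1-w)n_+}=1+O(\nu^{-1/4}),\qquad
\frac{\langle\nh_1\nh_2\rangle}{wn_-^2+(1-w)n_+^2}=1+O(\nu^{-1/4}).
\label{eq:mix}
\end{equation}
\emph{If Eq.~(\ref{eq:P}) has a single solution in $(0,1)$, then in every
direction}
\begin{equation}
\cI=\cI_D\big[1+O(\nu^{-1/4})\big].\label{eq:main}
\end{equation}
\emph{The exponent $1/4$ cannot be increased, and $\nu$ cannot be replaced by
$N$.}

The exact and decorrelated solutions are linked by the ratio of successive
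terms in Eq.~(\ref{eq:AN}). With $a_l=a(l/m)$ and $\pi_l=l(N-l)p_l$,
\begin{equation}
\frac{p_{l+1}}{p_l}=\frac{(N-l)a_l}{l+1},\qquad
\frac{\pi_{l+1}}{\pi_l}=W(l/m)\quad(1\le l<m),\qquad
W(x)=1-\frac{P(x)}{x}.\label{eq:ratio}
\end{equation}
So $\pi_k$ peaks at the outer roots of $P$. If $x_-<x_+$, let $x_0$ be the
middle root. We assign $k\le mx_0$ to the \emph{basin} of $x_-$, and the other
$k$ to the basin of $x_+$. If $x_-=x_+$ there is one basin. For a basin with
root $x_*$, put $k_*=mx_*$, $n_*=(1-x_*)/2$ and $j_*=m-k_*=2mn_*$. Appendix
\ref{app:fluct} proves
\begin{equation}
\E\big[(k-k_*)^2\,\big|\,\text{basin}\big]\le C(1+j_*)^{3/2}.\label{eq:fluct}
\end{equation}
The bound is uniform because a cubic with $P(1)=1$ cannot stay close to zero
on a long interval, whatever its coefficients.

Since $j_*\ge\nu$, the conditional means of $j$ and $j(j-1)$ equal $j_*$ and
$j_*^2$, each with relative error $O(\nu^{-1/4})$. Inserting these in
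Eq.~(\ref{eq:pop}) proves Eq.~(\ref{eq:mix}), with $w$ the probability of the
basin of $x_-$.

For a single root, Eq.~(\ref{eq:dip}) then gives
$\langle\sigma_1^\dagger\sigma_2\rangle=n_*[x_*+O(\nu^{-1/4})]$. This is a
relative error $O(\nu^{-1/4})$ if $x_*$ exceeds any given absolute constant
$x_1>0$. Appendix \ref{app:sat} provides an $x_1$ such that, for $x_*\le x_1$,
$\langle\sigma_1^\dagger\sigma_2\rangle=\langle\nh_1\rangle x_*[1+O(1/N)]$.
Both terms of Eq.~(\ref{eq:I}) are therefore nonnegative and have relative
error $O(\nu^{-1/4})$. This proves Eq.~(\ref{eq:main}).

\subsection{Optimality}

The exponent is attained near the onset of absorptive bistability, where the
fluctuations have the quartic form familiar from the Curie--Weiss model
\cite{Ellis}. For $m>8$ and a fixed $\epsilon>0$, choose $\Delta=0$,
$G=4i\gamma/m$ and $\Omega^2=27\gamma^2/[2(1+\epsilon m^{-3/4})]$. Then
\[
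W(x)=(1+\epsilon m^{-3/4})\Big[1-\frac{(4x-1)^3}{27x}\Big].
\]
This decreases strictly on $(0,1)$, so the root is unique, and $\nu/N\to3/8$.
Put $x=\frac14+m^{-1/4}v$ and $\kappa=256/27$. Uniformly for bounded $v$ we
have $m^{3/4}\ln W\to\epsilon-\kappa v^3$, so the root tends to
$v_*=(\epsilon/\kappa)^{1/3}$.

With $x=k/m$, a unit step in $k$ changes $v$ by $m^{-3/4}$, and
Eq.~(\ref{eq:fluct}) bounds $\E v^2$. By Eq.~(\ref{eq:ratio}) the distribution
of $v$ therefore converges to a density proportional to
$\exp(\epsilon v-\kappa v^4/4)$, and $\E v$ converges to its mean $\bar v$.
From $\cI_{\rm fwd}=\frac12\E\,j(k+1)$ we obtain
\begin{equation}
\frac{\cI_{\rm fwd}}{\cI_{{\rm fwd},D}}
=1+\frac83(\bar v-v_*)\,m^{-1/4}+o(m^{-1/4}).
\end{equation}
For small $\epsilon$ we have $\bar v=O(\epsilon)$, so $\bar v\ne v_*$ and the
error is of exact order $\nu^{-1/4}$.

To see that large $N$ alone is insufficient, fix any $N\ge2$, take $G$ real and
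$\Delta=-mG$, and let $\gamma/\Omega\to0$ and $\Omega/G\to0$. Here $a(x)$ is
decreasing, so the root is unique. It obeys $2m^2G^2(1-x_*)^3\le\Omega^2$,
and hence $\cI_D\to0$. However, Eq.~(\ref{eq:ratio}) gives $p_{N-1}\to1$, so
$\cI_{\rm fwd}\to N/2$. The laser saturates a single collective transition,
which decorrelation misses entirely.

\section{Results: Other Configurations\label{sec:other}}

\subsection{Necessity of the condition\label{sec:nec}}

Equation (\ref{eq:hTRS}) allows any antilinear $\Psi$ and a mixing of the
decay channels, so it is more general than the ansatz of Section
\ref{sec:sol}. Appendix \ref{app:red} shows that this freedom gives nothing
further: any hidden time-reversal symmetry yields a solution of
Eq.~(\ref{eq:rec}) with $\psi(\emptyset)=1$.

Sets of one and two atoms then give $\psi(\{i\})=1$ and
$\psi(\{i,j\})=1+b_{ij}$, so $b_{ij}=b_{ji}$. For three atoms,
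\[
\psi(\{i,j,k\})=1+b_{ij}+b_{ik}+b_{jk}+2b_{ij}b_{ik}.
\]
This must not depend on which atom is singled out, so
\begin{equation}
b_{ij}b_{ik}=b_{ij}b_{jk}=b_{ik}b_{jk}.\label{eq:triple}
\end{equation}
If $b_{ij}$ and $b_{jk}$ are nonzero, it follows that $b_{ik}=b_{ij}=b_{jk}$.
Coupling is therefore transitive, and all pairs in a connected group share one
value of $b$. This completes the proof of the classification.

\subsection{Solvable arrangements}

Consider first a planar arrangement in free space with a common detuning. From
Eq.~(\ref{eq:Gfree}),
$|G_{ij}|^2=\frac{9}{16}\gamma^2(\xi^{-2}-\xi^{-4}+\xi^{-6})$, which is
positive and strictly decreasing in $\xi$. Equation (\ref{eq:cond}) forces
$\Omega_i=\pm\Omega_j$ and equal $|G_{ij}|$, so all separations must be equal.
For $N\ge2$ the symmetry thus occurs in exactly two cases: a pair with
$\Omega_2=\pm\Omega_1$, and an equilateral triangle with equal drives. In
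particular, the parallel configuration of Ref.~\cite{FB} has it only when the
separation is a multiple of half a wavelength. Equal drives for the triangle
are provided by a standing wave along an altitude, with an antinode midway
between base and apex.

A light shift on one atom allows further shapes. Let atom 0 have coupling $G'$
to each of the others, which have mutual coupling $G$ and common $\delta$ and
$\Omega$. This covers every isosceles triangle, the equally spaced chain of
three, and four atoms forming a centred equilateral triangle. Equation
(\ref{eq:cond}) holds with $b=G/\delta$ when
\begin{equation}
\Omega_0=\frac{G'}{G}\,\Omega,\qquad\delta_0=\zeta\delta,\qquad
\zeta=(G'/G)^2 .
\end{equation}
If $\im\zeta\ne0$, equality of the decay rates is ensured by choosing
$\Delta=\gamma(1-\re\zeta)/(2\im\zeta)$. The overall intensity remains free.

A family with arbitrary $N$ and no permutation symmetry is
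\begin{equation}
\Omega_i=\mu_i\Omega,\qquad\delta_i=\mu_i^2\delta,\qquad G_{ij}=\mu_i\mu_jG,
\end{equation}
for any $\mu_i>0$. Again $b=G/\delta$. On resonance this describes emitters
with unequal dipole moments, proportional to $\mu_i$, at equivalent positions
in a cavity.

\subsection{Interactions between excited atoms}

Finally, add $V=\sum_{i<j}U_{ij}\nh_i\nh_j$ to $K$, with $U$ real and
symmetric, and put $\tilde\delta_i=\delta_i+\frac12\sum_{j\ne i}U_{ij}$. Let
$\bar V=\Theta V\Theta^{-1}=\sum_{i<j}U_{ij}(1-\nh_i)(1-\nh_j)$. Since
$\nh_i\sigma_i=\sigma_i(1-\nh_i)=0$,
\[
V\sigma_B-\sigma_B\bar V=\frac12\sum_{i\notin B}\sigma_i^z\sigma_B
 \sum_{j\notin B,\,j\ne i}U_{ij}.
\]
Equation (\ref{eq:id}) therefore holds for $K+V$, with $\tilde\delta_i$ on the
left and with a modified $R_i$. This is still a polynomial in the lowering
operators of the other atoms, and its constant term is
$\tilde\delta_i+\Omega_i\phi(\{i\})/2$. The arguments of Section \ref{sec:sol}
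and Appendix \ref{app:red} use nothing more about $R_i$. Define $z_j$ and
$b_{ij}$ with $\tilde\delta_j$, and put $b'_{ij}=-U_{ij}/2\tilde\delta_i$. The
symmetry is then equivalent to solvability, with $\psi(\emptyset)=1$, of
\begin{equation}
\psi(B)=\psi(B\setminus i)+\sum_{j\in B\setminus i}
 \big[b'_{ij}\,\psi(B\setminus i)+b_{ij}\,\psi(B\setminus j)\big].
\end{equation}

There are two consequences. First, Eq.~(\ref{eq:sol}) holds whenever
$b_{ij}+b'_{ij}=b$ for all pairs. This contains both cases solved in
Ref.~\cite{RC}, and permits any interaction graph if the couplings $G_{ij}$ are
matched to it. Second, if all $G_{ij}=0$, sets of two and three atoms give
$b'_{ij}=b'_{ji}$ and
$\psi(\{i,j,k\})=(1+b'_{ij}+b'_{ik})(1+b'_{jk})$. Symmetry of this expression
is Eq.~(\ref{eq:triple}) for $b'$. The driven Ising model with individual
decay therefore has no hidden time-reversal symmetry on any connected graph
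that is not complete, including the cubic lattices mentioned in
Ref.~\cite{RC}. We do not classify the case with both kinds of interaction.

\section{Conclusion}

We have determined which systems of driven dipole-coupled two-state atoms, with
positive definite decay matrix, possess a hidden time-reversal symmetry, and
have given their steady states and equal-time correlations. The two-atom
solution of Ref.~\cite{FB} is the smallest interacting member of this family.
Arrangements outside it cannot be solved through this symmetry, although
closed forms of another kind are not excluded.

For equal couplings, the accuracy of decorrelation can be judged from the
decorrelated equations alone. If they have one uniform solution, with $\nu$
excited atoms, the intensity has relative error $O(\nu^{-1/4})$ however strong
the coupling is. Whether a similar bound holds for unequal couplings remains
open.

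\appendix

\section{Reduction of a general symmetry\label{app:red}}

Assume Eq.~(\ref{eq:hTRS}), and let $\tilde F=\Psi\Theta^{-1}$. This is linear
and invertible, $\rho=\tilde F\tilde F^\dagger$, and conjugation by $\tilde F$
maps the span of the $\sigma_j$ onto itself. A combination
$\sum_jw_j\sigma_j$ has square $2\sum_{j<k}w_jw_k\sigma_j\sigma_k$, which
vanishes only if at most one $w_j$ is nonzero. Hence conjugation by $\tilde F$
permutes the $\sigma_i$ up to nonzero factors.

Multiply $\tilde F$ on the right by a unitary that permutes the atoms and
changes their phases. This leaves $\rho$ unchanged, and we can arrange that
$\tilde F^{-1}\sigma_i\tilde F=\sqrt{t_i}\,\sigma_i$ with $t_i>0$. Put
$\rho_0=\prod_it_i^{\nh_i}$. Then $\tilde F\rho_0^{-1/2}$ commutes with every
$\sigma_i$. The commutant of $\sigma$ for one atom is spanned by 1 and
$\sigma$, so this operator is a polynomial in the $\sigma_i$. Its constant
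term is nonzero because it is invertible. Thus $\rho\propto F\rho_0F^\dagger$,
with $F$ as in Section \ref{sec:sol}. We must show that every $R_i$ vanishes.

Let $f_i=F_i'/F_i$ and $r_i=R_i/F_i$, which are polynomials in the lowering
operators of the other atoms. With $c_i=\Omega_i\phi(\{i\})/2$, their constant
terms are $2c_i/\Omega_i$ and $c_i+\delta_i$. Since
$F^{-1}=(1-\sigma_if_i)/F_i$, Eq.~(\ref{eq:id}) gives $F^{-1}KF=K+Q$, where
\[
Q=\sum_i\big[(\sigma_i^z-\sigma_if_i)r_i-\delta_i\sigma_i^z\big].
\]
The steady-state equation becomes
\begin{equation}
\cL\rho_0+i(Q\rho_0-\rho_0Q^\dagger)=0.\label{eq:red}
\end{equation}
Here $Q$ is $\sum_ic_i\sigma_i^z$ plus terms that lower the excitation number.

Using $[\sigma_i,\rho_0]=(1-1/t_i)\sigma_i\rho_0$, the part of
Eq.~(\ref{eq:red}) that lowers the excitation number is
\[
\sum_i\Big[\sigma_i^z(r_i-c_i-\delta_i)-\sigma_if_ir_i
 +\tfrac12\Omega_i^*(1-1/t_i)\sigma_i\Big]=0 .
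\]
Products of $1,\sigma^z,\sigma$ over the atoms are linearly independent. The
terms containing $\sigma_i^z$ show that $r_i=c_i+\delta_i$ is a number. The
coefficient of $\sigma_i$ then gives
\begin{equation}
c_ir_i=\lambda_i\equiv\tfrac14|\Omega_i|^2(1-1/t_i).\label{eq:cr}
\end{equation}
The diagonal elements of Eq.~(\ref{eq:red}) give
\[
\sum_i\big[\gamma_it_i(1-\nh_i)-\gamma_i\nh_i-2(2\nh_i-1)\im c_i\big]=0 .
\]
From the coefficient of $\nh_i$ we find $\im c_i=-\gamma_i(1+t_i)/4\ne0$, and
so $\im r_i=\gamma_i(1-t_i)/4$. But Eq.~(\ref{eq:cr}) gives
$\im r_i=\lambda_i\gamma_i(1+t_i)/4|c_i|^2$, which has the sign of $t_i-1$.
The two expressions agree only if $t_i=1$. Then $\lambda_i=0$, so $r_i=0$ and
$R_i=0$.

\section{Proof of the fluctuation bound\label{app:fluct}}

\subsection{Lower bound on the cubic}

Suppose $s\ge12$ consecutive integers $l$ all satisfy $0\le m-l\le\Lambda$.
Then
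\begin{equation}
|P(l/m)|\ge\eta\equiv\frac14\Big(\frac{s}{12\Lambda}\Big)^3
\quad\text{for at least $s/2$ of them}.\label{eq:cubic}
\end{equation}
Otherwise $|P|<\eta$ at more than $s/2$ of these points, and four of those can
be chosen with mutual separations at least $s/12$. Lagrange interpolation
through them gives $1=P(1)<4\eta(12\Lambda/s)^3=1$, a contradiction.

\subsection{Interior points}

Fix a basin and an integer $s\ge12$, and put $L=j_*+2s$. Consider the shell of
integers $k$ in the basin with $1\le k\le m$ and $s<|k-k_*|\le2s$. We compare
$p_k$ with its value $s$ steps nearer to $k_*$, at a point of the same basin.

For $k>k_*$ we have $P\ge0$ at the intervening points, so $0<W\le1-P$, and
Eq.~(\ref{eq:ratio}) gives
\[
\frac{p_k}{p_{k-s}}\le\Big(1+\frac{s}{N-k}\Big)\prod_{l=k-s}^{k-1}W(l/m).
\]
If $N-k\ge s$, Eq.~(\ref{eq:cubic}) with $\Lambda=L$ bounds this by
$2e^{-cs^4/L^3}$. If $N-k<s$, we may take $\Lambda=2s$. The bound is then
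$(1+s)e^{-cs}$, which is at most $Ce^{-cs^4/L^3}$ after reducing $c$.

For $k<k_*$ we have $P\le0$, so $W=1+|P|/x$, and
\[
\frac{p_k}{p_{k+s}}\le\Big(1+\frac sk\Big)\prod_{l=k}^{k+s-1}\frac1{W(l/m)} .
\]
If $k\ge s$, the choice $\Lambda=L$ again gives $2e^{-cs^4/L^3}$. If $k<s$,
then $l/m\le2s/m$ throughout the product. Taking $\Lambda=m$, at least half
the factors have $W\ge1+cs^2/m^2$, so the ratio is at most
$(1+s)e^{-cs^3/m^2}$. In this case $L>m-s$ and $L\ge2s$, so $s\le m<3L/2$.
When $s\ge m^{3/4}$, the quantity $s^3/m^2$ is at least as large as both
$s^{1/3}$ and $s^4/m^3$, so the ratio is again at most $Ce^{-cs^4/L^3}$. When
$s<m^{3/4}$, we have $s^4/L^3<27/8$, and Eq.~(\ref{eq:shell}) below is trivial
for large enough $C$.

Summing over the shell, we obtain in every case
\begin{equation}
\Pr(\text{shell}\mid\text{basin})\le
 C\exp\Big[-\frac{cs^4}{(j_*+2s)^3}\Big].\label{eq:shell}
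\end{equation}
Let $s_0=\max(12,\lceil j_*^{3/4}\rceil)$ and take $s=2^rs_0$ for
$r=0,1,\dots$. Then $s^4/(j_*+2s)^3\ge2^r/27$. The points $1\le k\le m$
therefore contribute to Eq.~(\ref{eq:fluct}) at most
\[
s_0^2\Big(1+C\sum_{r\ge0}4^{r+1}e^{-c2^r}\Big)\le C(1+j_*)^{3/2}.
\]

\subsection{End points}

Suppose the basin contains $k=N$. If $j_*<2$, this point contributes at most
9. Otherwise $P\ge0$ at $l=m-1$ and $l=m-2$, so $a_{m-1}\le m$ and
$a_{m-2}\le m/2$. Because $\sqrt a$ is the modulus of an affine function,
$\sqrt{a_m}\le2\sqrt{a_{m-1}}+\sqrt{a_{m-2}}\le\sqrt{8m}$. Hence $p_N\le8p_m$,
and $k=N$ contributes at most a constant times as much as $k=m$.

Suppose the basin contains $k=0$. If $k_*<4$, this point contributes at most
16. Otherwise $a(x)\ge x$ on $[0,1/m]$. If $a_0\ge a_1$, then $a_0\ge1/m$ and
$p_1=Na_0p_0\ge p_0$. If $a_0<a_1$, put $\tau=\sqrt{a_0/a_1}$. Convexity of
$\sqrt a$ gives
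\[
\sqrt{\tau/m}\le\sqrt{a(\tau/m)}\le(1-\tau)\sqrt{a_0}+\tau\sqrt{a_1}
\le2\sqrt{a_0}.
\]
Thus $a_0a_1\ge1/(16m^2)$, and $p_2=\frac12Nm\,a_0a_1p_0\ge p_0/32$. In both
cases $k=0$ contributes at most a constant times as much as $k=1$ and $k=2$
together. This proves Eq.~(\ref{eq:fluct}).

\section{Strongly saturated atoms\label{app:sat}}

Suppose that $P$ has a single root in $(0,1)$, and that $x_*\le1/2$. Then
$a(1/2)\le1$ and $a(3/4)\le3$. Writing $a=|\alpha+\beta x|^2$, it follows that
$|\alpha|,|\beta|\le C$. Hence $|P''|\le C$ and $|a'|\le C\sqrt a$ on $[0,1]$.
Since $a(x_*)\le2x_*$, we also have $P'(x_*)\ge1-C\sqrt{x_*}$. There is
therefore an absolute $x_1\in(0,1/2)$ such that $x_*\le x_1$ implies
$P'\ge1/2$ on $[0,2x_1]$. Assume $x_*\le x_1$, and let $m$ exceed a suitable
absolute constant.

Let $q_k\propto(N-k)p_k$ be normalised on $0\le k\le m$, and put $x=k/m$. By
Eqs.~(\ref{eq:pop}) and (\ref{eq:dip}), $g^{(1)}=\E_qx$. Equation
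(\ref{eq:ratio}) gives $(k+1)q_{k+1}=(m-k)a_kq_k$, and hence the standard
birth--death identity
\[
\E_q[(1-x)a(x)f(k+1)]=\E_q[xf(k)]
\]
for any $f$. The choices $f=1$ and $f(k)=(k-1)/m-x_*$ yield
\begin{equation}
\E_qP(x)=0,\qquad\E_q[(x-x_*)P(x)]=g^{(1)}/m .\label{eq:stein}
\end{equation}
The quantity $(x-x_*)P(x)$ is nonnegative on $[0,1]$, and is at least
$(x-x_*)^2/2$ on $[0,2x_1]$.

For $k>2mx_1$, use $q_{l+1}/q_l\le W(l/m)$ and Eq.~(\ref{eq:cubic}), with
$s=\lfloor mx_1\rfloor$ and $\Lambda=m$. This gives $q_k\le e^{-cm}q_{k-s}$,
where $k-s\ge1$. Therefore
\[
\sum_{k>2mx_1}q_k\le e^{-cm}\sum_{k\ge1}q_k\le e^{-cm}\,m\,g^{(1)} .
\]
With the second part of Eq.~(\ref{eq:stein}), this shows that
$\E_q(x-x_*)^2\le Cg^{(1)}/m$. Taylor's theorem applied to the first part gives
$P'(x_*)\,|g^{(1)}-x_*|\le Cg^{(1)}/m$. Hence $g^{(1)}=x_*[1+O(1/N)]$, as
required.

\end{document}
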